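# A short, computer-free proof of Vay's Green ring theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vay classified the indecomposable modules and computed the Green ring of the generic 72-dimensional copointed Hopf algebras over $\mathbb S_3$. His proof uses computer calculations and a long case analysis. We prove both results without computing the action on any tensor product: dimension counts, Kronecker's normal form and the Krull–Schmidt theorem suffice. We also correct one of the ten defining relations.

## 1. The theorem

Let $\Bbbk$ be algebraically closed of characteristic zero. Fix three distinct scalars $a_\sigma$ with sum zero, indexed by the transpositions $\sigma\in\mathbb S_3$. The algebra $A$ is generated by orthogonal idempotents $\delta_g$ ($g\in\mathbb S_3$) with sum $1$ and by elements $x_\sigma$, subject to

$$\delta_gx_\sigma=x_\sigma\delta_{\sigma g},\qquad x_\sigma^2=\sum_g(a_\sigma-a_{g^{-1}\sigma g})\delta_g,$$

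$$x_{23}x_{12}+x_{13}x_{23}+x_{12}x_{13}=0=x_{12}x_{23}+x_{23}x_{13}+x_{13}x_{12}.$$

Andruskiewitsch and Vay [AV1, Definition 3.4, Theorem 3.5 and its proof] showed that $A$ is a Hopf algebra of dimension $72$, with

$$\Delta(\delta_g)=\sum_h\delta_h\otimes\delta_{h^{-1}g},\qquad \varepsilon(\delta_e)=1,\qquad \varepsilon(x_\sigma)=0.$$

It has the basis $\{b\delta_g\}$, where $b$ runs through

$$\begin{gathered}1,\quad x_{12},\ x_{23},\ x_{13},\quad x_{12}x_{23},\ x_{13}x_{12},\ x_{23}x_{12},\ x_{12}x_{13},\\ x_{13}x_{12}x_{13},\ x_{12}x_{23}x_{12},\ x_{13}x_{12}x_{23},\quad x_{13}x_{12}x_{23}x_{12}.\end{gathered}\tag{1}$$

We assume nothing else about $A$. In particular, we never need the formula for $\Delta(x_\sigma)$.

Modules are finite-dimensional left modules. We write $\mathbf 1$ for the trivial module, $nM$ for the direct sum of $n$ copies of $M$, and $\Omega$ for the syzygy. The *Green ring* $r(A)$ is the free abelian group on the isomorphism classes of indecomposable modules, with product induced by $\otimes$.

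**Theorem A.** *There are two simple modules, $\mathbf 1$ and $L$. The following is a complete list of the indecomposable modules, without repetitions:*

- *the projective covers $P_{\mathbf 1}$ and $P_L$, which are also the injective hulls of $\mathbf 1$ and $L$;*
- *the modules $\Omega^n\mathbf 1$ and $\Omega^nL$, for $n\in\mathbb Z$;*
- *the modules $M_{k,t}$ defined in Section 4 and their duals $M_{k,t}^*$, for $k\ge1$ and $t\in\mathbb P^1$.*

*In particular, $A$ is tame.*

Put $\lambda=[L]$, $\rho=[P_L]$, $\omega=[\Omega\mathbf 1]$, $\bar\omega=[\Omega^{-1}\mathbf 1]$ and $\mu_{k,t}=[M_{k,t}]$.

**Theorem B.** *The ring $r(A)$ is the commutative ring with generators $\lambda,\rho,\omega,\bar\omega,\mu_{k,t}$ and defining relations*

$$\begin{aligned}
&\text{(R1)}&\lambda^2&=1+2\rho,\\
&\text{(R2)}&\rho^2&=2\rho+2\lambda\rho,\\
&\text{(R3)}&\omega\rho&=\rho+2\lambda\rho,\\
&\text{(R4)}&\bar\omega\rho&=\rho+2\lambda\rho,\\
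&\text{(R5)}&\bar\omega\omega&=1+10\rho,\\
&\text{(R6)}&\mu_{k,t}\rho&=k\rho+k\lambda\rho,\\
&\text{(R7)}&\mu_{k,t}\omega&=\lambda\mu_{k,t}+k(\lambda-2)\rho,\\
&\text{(R8)}&\mu_{k,t}\bar\omega&=\lambda\mu_{k,t}+3k\rho,\\
&\text{(R9)}&\mu_{k,t}\mu_{j,s}&=jk(\lambda-2)\rho&&(s\ne t),\\
&\text{(R10)}&\mu_{k,t}\mu_{j,t}&=(1+\lambda)\mu_{k,t}+(j-1)k(\lambda-2)\rho&&(k\le j).
\end{aligned}$$

*It has the $\mathbb Z$-basis*

$$\mathcal B=\{\lambda^i,\ \lambda^i\rho,\ \lambda^i\omega^n,\ \lambda^i\bar\omega^n,\ \lambda^i\mu_{k,t}\ :\ i\in\{0,1\},\ n,k\ge1,\ t\in\mathbb P^1\}.$$

These are Theorems 1.1 and 1.2 of Vay [V], with one necessary correction. The seventh relation is printed there as $\mu_{k,t}\omega=k\lambda\rho+\mu_{k,t}$, which is false (Remark 8). Our modules $M_{k,t}$ are his $M_k(\varepsilon,\mathbf t)$ (Remark 6).

### Previous work

The only earlier proof I know is that of [V]. It starts from the explicit simple and projective modules of [AV2]. A GAP calculation gives a Morita equivalence with a block of the Drinfeld double of a Taft algebra, whose indecomposable modules were known from work of Chen, Chari–Premet and Suter.

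Tensor products are then decomposed family by family, by single and double inductions, following Chen [C]. Further GAP calculations are needed for $L\otimes L$, for products involving modules of length two, and to construct a submodule of $M_{k,t}^*\otimes M_{j,t}$.

### What is new

The contributions are the proof and the corrected relation (R7). The proof uses no result of [V], [AV2] or [C], no comparison with another Hopf algebra, and no computer. It rests on three observations.

1. The structure of the projectives, and the invertibility of $L$ modulo projectives, follow from counting dimensions.
2. A product of two modules of length two can be analysed from the left or from the right. Comparing the answers shows that it is projective unless the parameters agree. The products involving any $M_{k,t}$ follow from this.
3. Projective summands are detected by two additive functions, so each relation needs only a numerical check.

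Several ideas are borrowed. The reduction to matrix pencils is the classical one for the Klein four-group [B, I, §4.3]. Treating periodic modules as cones of cohomology classes is Carlson's method [B, II, §5.9], and exact sequences like (5) below also occur in [C] and [V]. Erdmann, Green, Snashall and Taillefer [EGST] used stable homomorphisms to decompose tensor products over Drinfeld doubles of generalised Taft algebras.

## 2. Standard tools

**Hopf algebras** ([Mo, Theorems 2.1.3 and 2.2.1], [EGNO, §§2.10, 4.2, 6.1]). Over a finite-dimensional Hopf algebra, projective and injective modules coincide. The tensor product of a projective with any module, in either order, is projective. Duality is an exact anti-equivalence that reverses tensor products, and

$$\operatorname{Hom}(M\otimes N,\mathbf 1)\cong\operatorname{Hom}(M,N^*).\tag{2}$$

The regular module has exactly one submodule isomorphic to $\mathbf 1$, the line $\Bbbk\Lambda$ of left integrals. This line is also a right ideal. If the algebra is not semisimple, then $\varepsilon(\Lambda)=0$.

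**The stable category** [H, Chapter I, §2]. This is the module category modulo the maps that factor through projectives. We write $M\simeq N$ for isomorphism in it, which means isomorphism up to projective summands. Its indecomposable objects are the nonprojective indecomposable modules, and the Krull–Schmidt theorem holds.

It is triangulated with shift $\Sigma=\Omega^{-1}$, and

$$\Sigma M\otimes N\simeq\Sigma(M\otimes N)\simeq M\otimes\Sigma N.$$

For an exact sequence $0\to X\xrightarrow{f}Y\to Z\to0$ we have:

- **(S1)** $f$ is a stable isomorphism if and only if $Z\simeq0$;
- **(S2)** if $f$ is stably zero, then $Z\simeq Y\oplus\Sigma X$.

**Kronecker's theorem** ([ARS, §VIII.7], [B, I, §4.3]). Let $V$ be a two-dimensional space. Put $V_n=\operatorname{Sym}^nV$ and $V_{-1}=0$. A *pencil* is a linear map $V\otimes B\to C$, and its *type* is $(\dim C,\dim B)$. The indecomposable pencils, without repetitions, are:

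- the multiplication $Q_n\colon V\otimes V_{n-1}\to V_n$, of type $(n+1,n)$, for $n\ge0$;
- one pencil of type $(n,n+1)$, for each $n\ge0$;
- the multiplication $M_{k,t}\colon V\otimes V_{k-1}\to V_k/\Bbbk t^k$, of type $(k,k)$, for $k\ge1$ and $t\in\mathbb P(V)$.

We use the same letter for a point of $\mathbb P(V)$ and a vector representing it. If $s,t$ is a basis of $V$, then in the monomial bases of $M_{k,t}$ the vector $s$ acts as the identity and $t$ acts as a nilpotent Jordan block. Hence $\operatorname{End}M_{k,t}\cong\Bbbk[z]/(z^k)$, and $M_{k,t}$ has a filtration with all factors $M_{1,t}$.

## 3. Simple and projective modules

For a module $M$ we have $\delta_gM\cong\operatorname{Hom}(A\delta_g,M)$. The operator $x_\sigma$ maps $\delta_gM$ and $\delta_{\sigma g}M$ into each other, and its square acts on both as $a_\sigma-a_{g^{-1}\sigma g}$. This scalar is nonzero when $g$ is a 3-cycle. Hence the five spaces $\delta_gM$ with $g\neq e$ have the same dimension.

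Fix $c=(132)$ and define the *type* of $M$ to be

$$(p(M),q(M))=(\dim\delta_eM,\ \dim\delta_cM).$$

Type is additive in exact sequences, and $\dim M=p(M)+5q(M)$. If $q(M)=0$, then every $x_\sigma$ acts as zero and $M$ is a multiple of $\mathbf 1$. In particular, $\varepsilon$ is the only character of $A$.

Give $x_\sigma$ the degree $\sigma$. The degrees of the twelve monomials (1) run twice through $\mathbb S_3$, so each $A\delta_g$ has type $(2,2)$.

**Proposition 1.** *There is exactly one nontrivial simple module $L$, and it has type $(0,1)$. We have $P_{\mathbf 1}=A\delta_e$ and $P_L=A\delta_c$. For $\{S,T\}=\{\mathbf 1,L\}$,*

$$\operatorname{soc}P_S\cong S,\qquad \operatorname{rad}P_S/\operatorname{soc}P_S\cong2T.$$

*Proof.* Put $P=A\delta_e$ and $P'=A\delta_c$. Then $\dim\operatorname{Hom}(P,\mathbf 1)=1$ and $\dim\operatorname{End}P=2$. If $A$ were semisimple, $P$ would be the sum of $\mathbf 1$ and a simple module of dimension $11$. This is impossible because $11^2>72$. So $\varepsilon(\Lambda)=0$.

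As $\varepsilon$ is the only character, $\Lambda=\Lambda\delta_e$. Thus $\Bbbk\Lambda$ lies in the kernel of $\varepsilon\colon P\to\mathbf 1$. This gives two trivial composition factors of $P$, and they account for $p(P)=2$. Every other composition factor $S$ therefore has $\operatorname{Hom}(P,S)=\delta_eS=0$. Hence $P$ is the projective cover of $\mathbf 1$, its socle is $\Bbbk\Lambda$, and $p(M)=[M:\mathbf 1]$ for all $M$.

The module $P'$ has no trivial submodule, since $\Lambda\notin P'$. It has no trivial quotient, since $\delta_c\mathbf 1=0$. But $[P':\mathbf 1]=2$, so some indecomposable summand $P''$ of $P'$ has a trivial composition factor. The top and socle of $P''$ are nontrivial simple modules, so they occupy two different places in a composition series.

Since $q(P')=2$, both have type $(0,1)$, and all other composition factors of $P'$ are trivial. A nonzero complement of $P''$ would have a trivial quotient. So $P'=P''$.

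Every nontrivial simple module $S$ has $\delta_cS\neq0$, so it is isomorphic to the top $L$ of $P'$. In particular, $\operatorname{soc}P'\cong L\cong L^*$. The module $\operatorname{rad}P'/\operatorname{soc}P'$ has type $(2,0)$, so it is $2\mathbf 1$.

Finally, by duality,

$$\operatorname{Hom}(\operatorname{rad}P,L)\cong\operatorname{Ext}^1(\mathbf 1,L)\cong\operatorname{Ext}^1(L,\mathbf 1)\cong\operatorname{Hom}(\operatorname{rad}P',\mathbf 1)$$

is two-dimensional. As $\operatorname{rad}P/\operatorname{soc}P$ has type $(0,2)$, it is $2L$. ∎

Let $\mathcal K$ and $\mathcal K^*$ be the full subcategories of modules $M$ that fit into exact sequences

$$0\to p\mathbf 1\to M\to qL\to0\qquad\text{and}\qquad 0\to qL\to M\to p\mathbf 1\to0,$$

respectively. Duality exchanges them, and a module lying in both is semisimple. Their objects have Loewy length at most two, so they have no nonzero projective summands.

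**Lemma 2.** *A module $M$ with no nonzero projective summand is the direct sum of a module in $\mathcal K$ and a module in $\mathcal K^*$.*

*Proof.* A projective cover $mP_L\oplus nP_{\mathbf 1}\to M$ kills the socle of each summand, since otherwise that summand would embed in $M$ and split off. So $M$ is the quotient of

$$m(P_L/\operatorname{soc}P_L)\oplus n(P_{\mathbf 1}/\operatorname{soc}P_{\mathbf 1})$$

by a submodule of the radical $2m\mathbf 1\oplus2nL$. Such a submodule is the sum of its intersections with $2m\mathbf 1$ and $2nL$. ∎

**Lemma 3.** $L\otimes L\simeq\mathbf 1$.

*Proof.* The space $\delta_e(L\otimes L)=\bigoplus_g\delta_gL\otimes\delta_{g^{-1}}L$ has dimension $5$, so $L\otimes L$ has type $(5,4)$. Removing its projective summands leaves a module $N$ of type $(5,4)$, $(3,2)$ or $(1,0)$. By Lemma 2, formula (2) and the self-duality of $L\otimes L$,

$$p(N)\le\dim\operatorname{Hom}(\mathbf 1,L\otimes L)+\dim\operatorname{Hom}(L\otimes L,\mathbf 1)=2.$$

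So $N=\mathbf 1$. ∎

## 4. The indecomposable modules

Take $V=\delta_eA\delta_c$, which is two-dimensional. Every module $M$ gives a pencil $V\otimes\delta_cM\to\delta_eM$ of the same type. This functor preserves and reflects exactness.

**Lemma 4.** *It restricts to an equivalence from $\mathcal K$ to the category of pencils.*

*Proof.* The space $V=\delta_eP_L$ maps isomorphically onto $\operatorname{rad}P_L/\operatorname{soc}P_L$. So for vector spaces $B,C$ with trivial action,

$$\operatorname{Ext}^1(L\otimes B,C)=\operatorname{Hom}(\operatorname{rad}P_L\otimes B,C)=\operatorname{Hom}_\Bbbk(V\otimes B,C).$$

A module $M\in\mathcal K$ is such an extension, with $B=\delta_cM$ and $C=\delta_eM$. Its class is its pencil, because the action map $A\delta_c\otimes B\to M$ lifts the projection $P_L\otimes B\to L\otimes B$. Hence every pencil occurs.

A pair of maps between the end terms of two extensions comes from a map of middle terms exactly when it is compatible with their classes. That map is unique because $\operatorname{Hom}(L,\mathbf 1)=0$. ∎

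From now on, $Q_n$ and $M_{k,t}$ denote the corresponding modules in $\mathcal K$. Note that $Q_0=\mathbf 1$.

*Proof of Theorem A.* By Lemmas 2 and 4, the nonprojective indecomposable modules are those on Kronecker's list and their duals. Those of even length are the $M_{k,t}$ and $M_{k,t}^*$. For $n\ge1$ there are four of length $2n+1$: two with socle of length $n+1$, and their duals.

Let $\{S,T\}=\{\mathbf 1,L\}$. Say that an indecomposable module $M$ has *shape* $(aS,bT)$ if $\operatorname{soc}M\cong aS$ and $M/\operatorname{soc}M\cong bT$. In that case the indecomposable module $\Sigma M=aP_S/M$ is the quotient of $a(P_S/\operatorname{soc}P_S)$ by a submodule $bT$ of its radical $2aT$. Hence, for $b\le a$,

$$\Sigma\ \text{ takes shape }\ (aS,\,bT)\ \text{ to shape }\ ((2a-b)T,\,aS).\tag{3}$$

Start from the simple modules, for which $(a,b)=(1,0)$. By (3), the two nonisomorphic modules $\Sigma^n\mathbf 1$ and $\Sigma^nL$ have $(a,b)=(n+1,n)$. Their duals are $\Omega^n\mathbf 1$ and $\Omega^nL$. These are therefore the four modules of length $2n+1$. ∎

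In (3) the socle alternates between multiples of $\mathbf 1$ and of $L$. So $Q_n$ is $\Sigma^n\mathbf 1$ for even $n$ and $\Sigma^nL$ for odd $n$. With Lemma 3 this gives

$$Q_1\cong\Sigma L,\qquad Q_n\simeq Q_1^{\otimes n}.$$

**Lemma 5.** *Fix $k$. Up to stable isomorphism, each of the functors $\Sigma$, $L\otimes-$ and $-\otimes L$ takes the family $\{M_{k,t}\}_t$ into the family $\{M_{k,t}^*\}_t$, and conversely.*

*Proof.* The two families consist of the indecomposables of shapes $(k\mathbf 1,kL)$ and $(kL,k\mathbf 1)$. For $\Sigma$, apply (3).

By Lemma 3, tensoring with $L$ on either side is an autoequivalence of the stable category that exchanges $\mathbf 1$ and $L$. Apply it to $0\to kS\to M\to kT\to0$, and split off the projective-injective summands of the end terms. What remains is an exact sequence $0\to kT\to M'\to kS\to0$. The module $M'$ is stably indecomposable and has no projective summand, so it is indecomposable. ∎

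**Remark 6 (matching the parameters).** By (1), $V$ has the basis $v_1=x_{12}x_{23}\delta_c$, $v_2=x_{13}x_{12}\delta_c$. Vay's module $M_k(\varepsilon,\mathbf t)$ depends on a nonzero triple $\mathbf t=(t_\sigma)$ with sum zero and on an auxiliary, linearly independent such triple $\hat{\mathbf t}$. By its definition it lies in $\mathcal K$, and $v_1,v_2$ act by

$$t_{12}I+\hat t_{12}J,\qquad t_{13}I+\hat t_{13}J,$$

where $J$ is a nilpotent Jordan block of size $k$. So it is $M_{k,t}$ for $t=t_{13}v_1-t_{12}v_2$. The map $\mathbf t\mapsto t$ is a linear bijection.

## 5. Tensor products modulo projectives

For $0\ne t\in V$, multiplication by $t$ in $\operatorname{Sym}V$ gives exact sequences of pencils, and hence of modules:

$$0\to Q_i\xrightarrow{\ t\ }Q_{i+1}\to M_{1,t}\to0,\tag{4}$$

$$0\to\mathbf 1\xrightarrow{\ t^j\ }Q_j\to M_{j,t}\to0.\tag{5}$$

The first map of (5) is the composite of the first maps of (4) for $i=0,\dots,j-1$.

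**Proposition 7.** *Let $Y=M_{k,t}$. Then:*

*(a) $M_{j,s}\otimes Y\simeq0$ for all $j$ and all $s\neq t$ in $\mathbb P(V)$;*

*(b) $L\otimes Y\simeq Y\otimes L\simeq\Omega Y\simeq\Sigma Y$;*

*(c) $M_{j,t}\otimes Y\simeq Y\otimes M_{j,t}\simeq Y\oplus\Sigma Y$ for $j\ge k$.*

*Proof.* (a) An extension of projectives is projective. By filtering both factors, we may therefore assume $j=k=1$. Put $X=M_{1,s}$ and suppose that $X\otimes Y\not\simeq0$. From (4) we obtain

$$0\to Y\to Q_1\otimes Y\to X\otimes Y\to0.$$

By Lemma 5, $Q_1\otimes Y\simeq\Sigma(L\otimes Y)\simeq M_{1,u}$ for some $u$. A nonzero map $M_{1,t}\to M_{1,u}$ is an isomorphism, because both modules have length two, top $L$ and socle $\mathbf 1$. The first map in the sequence is not a stable isomorphism, by (S1), so it is stably zero. By (S2),

$$X\otimes Y\simeq M_{1,u}\oplus\Sigma Y.$$

The same argument, applied to $0\to X\to X\otimes Q_1\to X\otimes Y\to0$, gives

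$$X\otimes Y\simeq M_{1,v}\oplus\Sigma X$$

for some $v$. The summands $M_{1,u}$ and $M_{1,v}$ have socle $\mathbf 1$, whereas $\Sigma X$ and $\Sigma Y$ have socle $L$. By Krull–Schmidt, $\Sigma X\simeq\Sigma Y$. Hence $s=t$, a contradiction.

(b) For $s\in V$, consider the map

$$s\otimes\mathrm{id}\colon Y\to Q_1\otimes Y.$$

By (a) and (S1), it is a stable isomorphism whenever $s\notin\Bbbk t$. Thus $Y\simeq\Sigma(L\otimes Y)$. Applying $\Omega$ gives $\Omega Y\simeq L\otimes Y$. Applying $L\otimes-$ instead gives $L\otimes Y\simeq\Sigma Y$.

Part (a) also gives $Y\otimes M_{1,s}\simeq0$, so the same argument works on the other side.

(c) We have just seen that $Q_1\otimes Y\simeq Y$. Hence $Q_i\otimes Y\simeq Y$ for all $i$, and we fix such stable isomorphisms. The maps $t\otimes\mathrm{id}\colon Q_i\otimes Y\to Q_{i+1}\otimes Y$ then become elements $f_i$ of the stable endomorphism ring $E$ of $Y$. This ring is a nonzero quotient of $\Bbbk[z]/(z^k)$. So its maximal ideal $\mathfrak m$ satisfies $E/\mathfrak m=\Bbbk$ and $\mathfrak m^k=0$.

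The linear map $V\to E/\mathfrak m$ given by $s\mapsto s\otimes\mathrm{id}$ has a nonzero kernel, because $\dim V=2$. By the proof of (b), this kernel is contained in $\Bbbk t$. Hence $f_0\in\mathfrak m$.

By (4) and (S1), $f_i$ is invertible if and only if $M_{1,t}\otimes Y\simeq0$. This condition does not depend on $i$, so every $f_i$ lies in $\mathfrak m$. For $j\ge k$, the map $t^j\otimes\mathrm{id}=f_{j-1}\cdots f_0$ is therefore stably zero. Now (5) and (S2) give

$$M_{j,t}\otimes Y\simeq(Q_j\otimes Y)\oplus\Sigma Y\simeq Y\oplus\Sigma Y.$$

The same proof, with all tensor factors reversed, applies to $Y\otimes M_{j,t}$. ∎

## 6. Proof of Theorem B

Let $\mathcal P=\mathbb Z[P_{\mathbf 1}]\oplus\mathbb Z\rho$, a two-sided ideal of $r(A)$. Modulo $\mathcal P$, multiplication by $\omega$ on either side is $\Omega$, and multiplication by $\bar\omega$ on either side is $\Sigma$. By Lemma 3 and Proposition 7, *the proposed generators commute and satisfy (R1)–(R10) modulo $\mathcal P$.*

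**Two additive functions.** Put $h([M])=\dim\operatorname{Hom}(M,\mathbf 1)$. The additive map $(\dim,h)\colon r(A)\to\mathbb Z^2$ sends $[P_{\mathbf 1}]$ to $(12,1)$ and $\rho$ to $(12,0)$. So it is injective on $\mathcal P$. A congruence modulo $\mathcal P$ is therefore an equality as soon as both sides have the same $(\dim,h)$.

Since $\Omega\mathbf 1=\operatorname{rad}P_{\mathbf 1}$ and $\Sigma\mathbf 1=P_{\mathbf 1}/\operatorname{soc}P_{\mathbf 1}$, we have the following values.

| | $1$ | $\lambda$ | $\rho$ | $\omega$ | $\bar\omega$ | $\mu_{k,t}$ |
|---|---|---|---|---|---|---|
| $(p,q)$ | $(1,0)$ | $(0,1)$ | $(2,2)$ | $(1,2)$ | $(1,2)$ | $(k,k)$ |
| $(\dim,h)$ | $(1,1)$ | $(5,0)$ | $(12,0)$ | $(11,0)$ | $(11,1)$ | $(6k,0)$ |

For generators $x=[M]$ and $y=[N]$, formula (2) gives $h(xy)=\dim\operatorname{Hom}(M,N^*)$. Three rules cover all pairs.

- **$h(xy)=q(x)q(y)$ if $x,y$ are among $\lambda,\omega,\mu_{k,t}$.** Here $M,N\in\mathcal K$ and $M$ has no trivial quotient. So every map $M\to N^*$ lands in the submodule $q(N)L$ of $N^*$. Moreover, $\dim\operatorname{Hom}(M,L)=q(M)$.
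- **$h(x\rho)=h(\rho x)=q(x)$.** This holds because $P_L\cong P_L^*$ is both the injective hull and the projective cover of $L$.
- **$h(x\bar\omega)=h(\bar\omega x)=p(x)$.** Neither $M$ nor $M^*$ has a summand $P_{\mathbf 1}$. So every map $M\to P_{\mathbf 1}$ lands in $\Omega\mathbf 1\cong(\Sigma\mathbf 1)^*$, and every map $P_{\mathbf 1}\to M^*$ factors through $\Sigma\mathbf 1$. Both spaces of maps have dimension $p(M)$.

**The relations.** The rules show that $h(xy)=h(yx)$, so the generators commute in $r(A)$. They also give

$$(\dim,h)(\lambda\rho)=(60,1),\qquad(\dim,h)(\lambda\mu_{k,t})=(30k,k).$$

Substituting, we find that the two sides of each relation have the same value, as listed below. Hence all ten relations hold.

| Relation | $(\dim,h)$ of each side |
|---|---|
| R1 | $(25,1)$ |
| R2 | $(144,2)$ |
| R3, R4 | $(132,2)$ |
| R5 | $(121,1)$ |
| R6 | $(72k,k)$ |
| R7 | $(66k,2k)$ |
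| R8 | $(66k,k)$ |
| R9, R10 | $(36jk,jk)$ |

**The basis.** The value $(60,1)$ shows that $\lambda\rho=[P_{\mathbf 1}]+4\rho$. So $\rho,\lambda\rho$ is a basis of $\mathcal P$. Modulo $\mathcal P$, the other members of $\mathcal B$ are the classes of

$$\Omega^n\mathbf 1,\quad\Omega^nL\quad(n\in\mathbb Z),\qquad M_{k,t},\qquad L\otimes M_{k,t}.$$

By Lemmas 3 and 5, the last of these run exactly once through the duals $M_{k,u}^*$. By Theorem A, the listed classes form a basis of $r(A)/\mathcal P$. Hence $\mathcal B$ is a basis of $r(A)$. In particular, the proposed generators do generate $r(A)$, and $r(A)$ is commutative.

**The presentation.** Let $R$ be the commutative ring presented by (R1)–(R10). It maps onto $r(A)$, so it suffices to show that $\mathcal B$ spans $R$.

By (R1) and (R2), $\lambda^2\rho=5\rho+4\lambda\rho$. Together with (R2)–(R4) and (R6), this shows that $R\rho=\mathbb Z\rho+\mathbb Z\lambda\rho$. Modulo this ideal, reduce any monomial as follows.

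1. Use (R9) and (R10) until each term has at most one factor $\mu_{k,t}$.
2. If such a factor is present, remove $\omega$ and $\bar\omega$ by (R7) and (R8). Otherwise cancel $\omega\bar\omega$ by (R5).
3. Reduce the power of $\lambda$ by (R1).

Only members of $\mathcal B$ remain. So $R\to r(A)$ is an isomorphism. ∎

**Remark 8 (the correction).** The relation $\mu_{k,t}\omega=k\lambda\rho+\mu_{k,t}$ of [V, Table 2] fails because $h$ is $2k$ on the left and $k$ on the right. It is also incompatible with the rest of that theorem. With (R5) and (R8) it would give

$$\mu_{k,t}\equiv\mu_{k,t}\omega\bar\omega\equiv\mu_{k,t}\bar\omega\equiv\lambda\mu_{k,t}\pmod{\mathbb Z\rho+\mathbb Z\lambda\rho},$$

contradicting the linear independence of $\mathcal B$. The other nine relations and the basis are exactly as in [V].

**Remark 9 (duals).** Let $M=M_{k,t}$. By Lemmas 3 and 5, $M^*\simeq L\otimes M_{k,u}$ for some $u$. Evaluation and coevaluation make $M$ a summand of $M\otimes M^*\otimes M$, so Proposition 7(a) forces $u=t$. Comparing $(\dim,h)$ then gives $[M_{k,t}^*]=\lambda\mu_{k,t}-2k\rho$, in agreement with [V].
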